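# Approaching Factor Two for Min-Diameter and Min-Radius in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The min-distance between two vertices of a directed graph is the smaller of the two directed distances. We give a near-linear time algorithm that approximates the min-diameter and the min-radius within a factor $2+\varepsilon$, up to an additive error of one edge weight. In unweighted graphs the additive error is 1. The best previous near-linear ratios were 3 and 4, and known reductions make 2 the natural limit. The same algorithm gives a near-linear 3-approximation of the min-radius for arbitrary weights, which answers a question of Kirkpatrick. We also approximate all min-eccentricities of a weighted digraph within $2+\varepsilon$ in $\tilde O(m\sqrt n)$ time, and within $3+\varepsilon$ in $\tilde O(m)$ time.

## 1. Introduction

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and integer weights in $[1,W]$, where $W\le n^{O(1)}$. Define
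$$d_{\min}(u,v)=\min\{d(u,v),d(v,u)\},\qquad \mathrm{ecc}(v)=\max_u d_{\min}(u,v).$$
The *min-diameter* is $D=\max_v \mathrm{ecc}(v)$ and the *min-radius* is $R=\min_v\mathrm{ecc}(v)$. These parameters were introduced by Abboud, Vassilevska Williams and Wang [AVW]. They are difficult to approximate because $d_{\min}$ violates the triangle inequality.

### Previous work

In time $\tilde O(m\sqrt n)$, Dalirrooyfard et al. [D+] obtained ratio 3 for $D$ and $3+\varepsilon$ for $R$. For all eccentricities they obtained $5+\varepsilon$, or $3+\varepsilon$ in unweighted graphs.

Chechik and Zhang [CZ] gave the first near-linear constant-factor algorithms for all three problems, with ratio 4 for $D$ and $R$. Kirkpatrick [Kir] improved the near-linear ratio for $D$ to 3. That paper says that a linear-time 2-approximation "appears to be far beyond reach". It asks for a near-linear 3-approximation of $R$ and for better approximations of the eccentricities.

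To our knowledge, no ratio below 3 was known for any of these problems in time $O(m^{2-\delta})$, even in unweighted graphs. The gap between 2 and 3 is pointed out in [BKV].

In acyclic graphs (DAGs), $D$ has a near-linear 2-approximation [AVW]. Dalirrooyfard and Kaufmann [DK] obtained ratio 2 for $R$ and $2+\varepsilon$ for the eccentricities of a DAG in time $\tilde O(\min\{m\sqrt n,m^{2/3}n\})$.

### Results

All our algorithms are randomized and succeed with high probability. For $0<\varepsilon\le1$ put
$$f(r)=2r+\max\{\varepsilon r,\ \min(W,r)\}.$$

**Theorem 1.** In time $O(\varepsilon^{-2}m\log^4n)$ one can find vertices $s,t,c$ with
$$D\le f(d_{\min}(s,t))\qquad\text{and}\qquad \mathrm{ecc}(c)\le f(R).$$

For both $D$ and $R$ this has three consequences.

* In unweighted graphs the guarantee is $f(r)=\max\{(2+\varepsilon)r,\ 2r+1\}$.
* In weighted graphs the ratio is $2+\varepsilon$ whenever the optimum is at least $3W/\varepsilon$.
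* The ratio is never worse than 3. For $R$ this answers the question of [Kir]. For $D$ it gives a short new proof of the main theorem of [Kir].

With more time we remove the additive term and treat every vertex.

**Theorem 2.** All min-eccentricities can be $(2+\varepsilon)$-approximated in time $\tilde O(\varepsilon^{-2}m\sqrt n)$. For $D$ and $R$, time $\tilde O(\varepsilon^{-1}m\sqrt n)$ suffices.

**Theorem 3.**
(a) All min-eccentricities can be $(3+\varepsilon)$-approximated in time $\tilde O(\varepsilon^{-2}m)$.
(b) In a DAG, $R$ can be 2-approximated in time $\tilde O(m)$, and all min-eccentricities can be $(2+\varepsilon)$-approximated in time $\tilde O(\varepsilon^{-1}m)$.

| Problem | Time | Previous ratio | This paper |
|---|---|---|---|
| min-diameter, unweighted | $\tilde O(m)$ | 3 [Kir] | $2+\varepsilon$, additive 1 |
| min-radius, unweighted | $\tilde O(m)$ | 4 [CZ] | $2+\varepsilon$, additive 1 |
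| min-radius, weighted | $\tilde O(m)$ | 4 [CZ] | 3 |
| eccentricities, weighted | $\tilde O(m)$ | a constant $\ge4$ [CZ] | $3+\varepsilon$ |
| min-diameter, weighted | $\tilde O(m\sqrt n)$ | 3 [D+] | $2+\varepsilon$ |
| min-radius, weighted | $\tilde O(m\sqrt n)$ | $3+\varepsilon$ [D+] | $2+\varepsilon$ |
| eccentricities, weighted | $\tilde O(m\sqrt n)$ | $5+\varepsilon$ [D+] | $2+\varepsilon$ |

**Why the factor 2.** For every constant $t$, Berger, Kaufmann and Vassilevska Williams [BKV] reduce Orthogonal Vectors, in near-linear time, to distinguishing $D\le t+1$ from $D\ge2t+1$ in unweighted graphs. So a near-linear algorithm with guarantee $(2-\delta)D+O(1)$ would solve Orthogonal Vectors in logarithmic dimension in near-linear time. Similarly, Hitting Set reduces to $(2-\delta)$-approximating $R$ in sparse DAGs [AVW].

Refutations of SETH and other fine-grained hypotheses were announced in October 2026 (see [Chu]), so we quote these results only as reductions. Our theorems use no hypothesis.

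**What remains open.** We do not obtain a purely multiplicative ratio $2+\varepsilon$ in near-linear time when the optimum is comparable to the largest edge weight.

### The main idea

Fix a threshold $r$, and let the rank of $v$ be the number of vertices that reach $v$ within distance $r$. Walk along a path in small steps. Suppose that $x$ stops counting towards the rank when we arrive at $w$. Then either $d_{\min}(x,w)>r$, or both distances between $x$ and $w$ are at most about $r$. In either case a single search from $w$ deals with $x$, both as a possible diameter endpoint and as a possible center.

After all large groups of such vertices $x$ have been removed, the rank is almost monotone along short paths. This splits the graph into levels that can all be searched at once in near-linear time. The resulting cheap searches let us repeat the argument at half the scale.

**Borrowed ideas.** Splitting vertices by their direction to a pivot comes from [AVW, D+] and underlies the types of [Kir]. An order with short forward and long backward distances was built in [D+] on $\tilde O(\sqrt n)$ sampled vertices. Our layering is a relative of that order, on all vertices and at all scales. The sampling in Section 5 adapts a technique from girth approximation [CLRS, DV]. The pruned searches in Section 6 are in the spirit of [Coh, GK].

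## 2. Conventions

We assume $n\ge2$ and $m\ge n-1$, since with fewer edges all eccentricities are infinite. We also assume $\varepsilon\ge1/n$, since otherwise we can afford Dijkstra's algorithm from every vertex.

Let $\lambda=\lceil c_0\ln n\rceil$ for a large constant $c_0$. Each statement made "w.h.p." fails with probability $n^{O(1)}e^{-\Omega(\lambda)}$. There are polynomially many such statements, so we may assume that all of them hold.

Given a threshold $r\ge1$, write $u\to v$ if $d(u,v)\le r$. In particular $v\to v$. Call $u$ and $v$ *adjacent* if $u\to v$ or $v\to u$. The triangle inequality for $d$ gives the following.

**Observation 4.** If $d(v,w)\le r+\beta$ and $d(w,v)\le r+\beta$, then $d_{\min}(u,v)\le2r+\beta$ for every $u$ adjacent to $w$.

An *$\alpha$-test* takes $r$ and outputs a set $C$ with
$$\{v:\mathrm{ecc}(v)\le r\}\subseteq C\subseteq\{v:\mathrm{ecc}(v)\le\alpha r\}.$$
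Binary search over the integers $r\le nW$ then gives $\alpha$-approximations of $D$ and $R$ with $O(\log n)$ tests. For $D$ we ask whether $C=V$, and for $R$ whether $C\neq\emptyset$.

For the eccentricities, run the test for $r=(1+\varepsilon)^i$, $i=0,1,\dots$, until $r\ge nW$. For each $v$ report $\alpha r$ for the first $r$ with $v\in C$, or $\infty$ if there is none. This is an $\alpha(1+\varepsilon)$-approximation and uses $O(\varepsilon^{-1}\log n)$ tests.

## 3. Min-diameter and min-radius in near-linear time

Fix $r$, and put
$$\eta=\max\{\varepsilon r,\min(W,r)\}\le r,\qquad q=\lceil6/\varepsilon\rceil .$$
Delete all edges heavier than $r$. This preserves the relation $\to$ and does not decrease any distance. In Sections 3.1–3.3, distances refer to the resulting graph, whose edges all have weight at most $\eta$.

**Lemma 5.** Every path of length at most $3r$ splits into at most $q$ subpaths of length at most $\eta$.

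*Proof.* Repeatedly cut off the longest prefix of length at most $\eta$. Any two consecutive pieces have total length more than $\varepsilon r$. So the number $j$ of pieces satisfies $\lfloor j/2\rfloor<3/\varepsilon$, which gives $j\le q$. ∎

### 3.1 Layerings

A *layering* is a map $\ell:V\to\{0,\dots,n\}$ such that
$$\ell(v)\ge\ell(u)+2\quad\Longrightarrow\quad d(u,v)\le2r\ \text{ and }\ d(v,u)>3r.\tag{1}$$
For example, a constant map is a layering. The sets $\ell^{-1}(i)$ are the *levels*. Two vertices are *near* if their levels differ by at most 2.

To *search from $z$* means to run Dijkstra's algorithm from and to $z$ in the subgraph induced by levels $\ell(z)-3,\dots,\ell(z)+3$.

**Lemma 6.**
(a) For every $v$ near $z$, a search from $z$ finds each of $d(z,v)$ and $d(v,z)$ exactly if it is at most $3r$.
(b) For any $\theta\in[2r,3r]$, the search decides whether $\mathrm{ecc}(z)\le\theta$.
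(c) Searching from at most $b\ge 1$ vertices of each level takes $O(bm\log n)$ time in total.

*Proof.* By (1), every vertex $w$ on a path of length at most $3r$ from $x$ to $y$ satisfies $\ell(x)-1\le\ell(w)\le\ell(y)+1$. This gives (a). Also by (1), every vertex that is not near $z$ has min-distance at most $2r$ from $z$, which gives (b). Each vertex and edge takes part in at most $7b$ searches, which gives (c). ∎

The algorithm maintains a layering and a set $A$ of *active* vertices. Call $x$ and $w$ *close* if both $d(x,w)$ and $d(w,x)$ are at most $r+\eta$. For every $w\in V$, active or not, define
$$\mathrm{Ex}(w)=\{x\in A:\ x\text{ is near }w,\text{ and }x,w\text{ are either close or non-adjacent}\},$$
$$\mathrm{In}(w)=\{x\in A:\ x\to w\ \text{ or }\ \ell(x)\le\ell(w)-3\}.$$
We think of $\mathrm{Ex}(w)$ as the vertices that are exceptional for $w$. The condition on the pair $x,w$ is symmetric, and a search from either vertex decides it. Every active $v$ lies in $\mathrm{Ex}(v)$.

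The next lemma says that, apart from the exceptional sets, the relation "$x\in\mathrm{In}(v)$" behaves like a linear order.

**Lemma 7.**
(a) If $x,v\in A$ and $x\notin\mathrm{Ex}(v)$, then exactly one of $x\in\mathrm{In}(v)$ and $v\in\mathrm{In}(x)$ holds.
(b) If $u,v\in V$ satisfy $d(v,u)\le3r$ or $d(u,v)>2r$, then $\mathrm{In}(v)\setminus\mathrm{In}(u)$ is contained in a union of at most $q$ sets $\mathrm{Ex}(w)$.

*Proof.* (a) If $x$ and $v$ are near, then they are adjacent and not close. So exactly one of $x\to v$ and $v\to x$ holds. If they are not near, say $\ell(x)\le\ell(v)-3$, then $x\in\mathrm{In}(v)$, and $v\notin\mathrm{In}(x)$ by (1).

(b) We first show that
$$d(v,u)\le\eta\ \text{ or }\ d(u,v)>2r\quad\Longrightarrow\quad\mathrm{In}(v)\setminus\mathrm{In}(u)\subseteq\mathrm{Ex}(u).\tag{2}$$
Under either hypothesis, (1) gives $\ell(v)\le\ell(u)+1$. Let $x\in\mathrm{In}(v)\setminus\mathrm{In}(u)$, so that $d(x,u)>r$ and $\ell(x)\ge\ell(u)-2$. There are two cases.

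* Suppose $\ell(x)\le\ell(v)-3$. Then $\ell(x)=\ell(u)-2$, so $d(u,x)>3r$ by (1). Hence $x$ is near $u$ and non-adjacent to it.
* Suppose $x\to v$. Then $\ell(x)\le\ell(v)+1\le\ell(u)+2$, so $x$ is near $u$. If $x$ and $u$ are non-adjacent, we are done. Otherwise $u\to x$, so $d(u,v)\le2r$. The hypothesis that holds must then be $d(v,u)\le\eta$. Hence $d(x,u)\le r+\eta$, and $x$ and $u$ are close.

This proves (2), and with it the case $d(u,v)>2r$ of (b).

If $d(v,u)\le3r$, Lemma 5 gives vertices $v=w_0,\dots,w_j=u$ with $j\le q$ and $d(w_{i-1},w_i)\le\eta$. By (2),
$$\mathrm{In}(v)\setminus\mathrm{In}(u)\subseteq\bigcup_{i=1}^j\big(\mathrm{In}(w_{i-1})\setminus\mathrm{In}(w_i)\big)\subseteq\bigcup_{i=1}^j\mathrm{Ex}(w_i).\qquad∎$$

### 3.2 Halving the levels

To *process* $w$ means to search from $w$ and remove $\mathrm{Ex}(w)$ from $A$. This is the only way in which vertices leave $A$.

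**Lemma 8.** Suppose that every level has at most $\Delta$ active vertices, where $\Delta\ge68q\lambda$. In time $O(q^2\lambda m\log n)$ we can, w.h.p., process some vertices and then compute a new layering in which every level has at most $\Delta/2$ active vertices.

*Proof.* Put $h=\Delta/(68q)$ and $p=\lambda/h\le1$. A *sample* $X$ contains each currently active vertex independently with probability $p$. By the Chernoff bound, any set $Y\subseteq A$ fixed before the sampling satisfies, w.h.p.,
$$\big|\,|X\cap Y|-p|Y|\,\big|\le\tfrac14\max\{p|Y|,\lambda\}.\tag{3}$$
In particular a sample has $O(q\lambda)$ vertices in each level. So we can search from all of them in time $O(q\lambda m\log n)$.

**Step 1: make the exceptional sets small.** Repeat the following for $680q$ rounds.

> Draw a fresh sample $X$ and search from its vertices. This yields $|X\cap\mathrm{Ex}(w)|$ for every $w\in V$. In each nonempty level choose a vertex $w$ that maximizes this number. Process all chosen vertices.

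Suppose that at the start of a round some level contains a vertex $w'$ with $|\mathrm{Ex}(w')|>h$. By (3), $\mathrm{Ex}(w')$ contains more than $3\lambda/4$ sampled vertices, while each exceptional set of size at most $h/2$ contains at most $3\lambda/4$. So the vertex $w$ chosen in that level has $|\mathrm{Ex}(w)|>h/2$. The five levels centered there therefore lose more than $h/2$ active vertices in this round.

These five levels start with at most $5\Delta=340qh$ active vertices, so this cannot happen in all $680q$ rounds. Exceptional sets only shrink during Step 1. Hence afterwards
$$|\mathrm{Ex}(w)|\le h\quad\text{for all }w\in V.$$
For the rest of the proof, $\mathrm{In}$ and $\mathrm{Ex}$ refer to the old layering $\ell$ and the current set $A$.

**Step 2: rank the vertices.** Draw one more sample $X$, and put
$$\rho(v)=|X\cap\mathrm{In}(v)|,\qquad B=2q\lambda,\qquad \ell'(v)=\lfloor\rho(v)/B\rfloor .$$
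To compute $\rho(v)$, count the sampled vertices of level at most $\ell(v)-3$ by prefix sums. All other members of $X\cap\mathrm{In}(v)$ are near $v$ by (1), so the searches from $X$ find them.

We apply (3) to all the sets $\mathrm{Ex}(w)$ and $\mathrm{In}(v)\setminus\mathrm{In}(u)$. Each $\mathrm{Ex}(w)$ contains at most $2\lambda$ sampled vertices, so Lemma 7(b) gives
$$d(v,u)\le3r\ \text{ or }\ d(u,v)>2r\quad\Longrightarrow\quad\big|X\cap(\mathrm{In}(v)\setminus\mathrm{In}(u))\big|\le B.\tag{4}$$

*The map $\ell'$ is a layering.* If $\ell'(v)\ge\ell'(u)+2$, then $\rho(v)-\rho(u)>B$. So the conclusion of (4) fails, and therefore $d(v,u)>3r$ and $d(u,v)\le2r$.

*The new levels are small.* Let $S\ne\emptyset$ be the set of active vertices in one level of $\ell'$, and let $u,v\in S$. Since $d(u,v)>2r$ or $d(u,v)\le3r$, statement (4) applies to this pair in at least one order. So one of $\mathrm{In}(v)\setminus\mathrm{In}(u)$ and $\mathrm{In}(u)\setminus\mathrm{In}(v)$ contains at most $B$ sampled vertices. As $|\rho(u)-\rho(v)|<B$, both contain at most $2B=4q\lambda$. By (3),
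$$|\mathrm{In}(v)\setminus\mathrm{In}(u)|\le8qh\quad\text{for all }u,v\in S.\tag{5}$$

Fix $z\in S$. Let $S'$ be either $S\setminus\mathrm{In}(z)$ or $S\cap\mathrm{In}(z)$, and let $s=|S'|$. By Lemma 7(a), at least $s(s-h)/2$ ordered pairs $(x,v)$ of vertices of $S'$ satisfy $x\in\mathrm{In}(v)$ and $v\notin\mathrm{In}(x)$.

* If $S'=S\setminus\mathrm{In}(z)$, each such pair has $x\in\mathrm{In}(v)\setminus\mathrm{In}(z)$.
* If $S'=S\cap\mathrm{In}(z)$, each such pair has $v\in\mathrm{In}(z)\setminus\mathrm{In}(x)$.

In both cases (5) bounds the number of pairs by $s\cdot8qh$. Hence $s\le16qh+h\le17qh$, and $|S|\le34qh=\Delta/2$.

The two steps use $O(q)$ samples, which gives the time bound. ∎

### 3.3 The algorithm for one threshold

Start with $\ell\equiv0$, $A=V$ and $\Delta=n$. While $\Delta\ge68q\lambda$, apply Lemma 8 and halve $\Delta$. Finally, process every vertex that is still active. The total time is $O(\varepsilon^{-2}m\log^3n)$.

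At the end $A$ is empty. So every vertex $v$ was removed by some processed vertex $w$. At that moment $v$ was near $w$, and the two are close or non-adjacent.

**Proposition 9.**
(a) If $R\le r$, the algorithm finds a vertex of eccentricity at most $2r+\eta$.
(b) If $D>2r+\eta$, it finds a non-adjacent pair.
(c) In a DAG, it implements a 2-test.

*Proof.* (a) Let $\mathrm{ecc}(c)\le r$, and let $w$ remove $c$. Every vertex is adjacent to $c$, so $w$ and $c$ are close. By Observation 4, $\mathrm{ecc}(w)\le2r+\eta$. The search from $w$ detects this, by Lemma 6(b).

(b) Let $d_{\min}(s,t)>2r+\eta$, and let $w$ remove $s$. If $w$ and $s$ are non-adjacent, the search from $w$ sees this. Otherwise they are close, and Observation 4 shows that $w$ and $t$ are non-adjacent. In the layering in use at that moment, (1) gives $|\ell(w)-\ell(s)|\le1$ and $|\ell(s)-\ell(t)|\le1$. So $t$ is near $w$, and the search from $w$ finds the pair $(w,t)$.

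(c) In a DAG, close vertices are equal. So a vertex of eccentricity at most $r$ can be removed only by being processed itself. Output the processed vertices of eccentricity at most $2r$, using Lemma 6(b). ∎

### 3.4 Proof of Theorems 1 and 3(b)

Deleting the heavy edges preserves adjacency and does not decrease distances. So Proposition 9 also holds for the original graph. Note that $2r+\eta=f(r)$ and that $f$ is nondecreasing.

*Diameter.* If a non-adjacent pair is found for $r=nW$, its min-distance is infinite and we return it. Otherwise, binary search finds an integer $r\ge1$ such that a non-adjacent pair $(s,t)$ is found at threshold $r-1$ and none is found at threshold $r$. (At threshold 0, any two distinct vertices serve.) Then $d_{\min}(s,t)\ge r$, and $D\le f(r)$ by Proposition 9(b).

*Radius.* If no vertex is found for $r=nW$, then $R=\infty$ and any vertex will do. Otherwise, binary search finds an integer $r\ge1$ such that a vertex $c$ with $\mathrm{ecc}(c)\le f(r)$ is found at threshold $r$, and either $r=1$ or no vertex is found at threshold $r-1$. Then $R\ge r$ by Proposition 9(a).

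Each binary search uses $O(\log n)$ thresholds, which proves Theorem 1. Theorem 3(b) follows from Proposition 9(c) and Section 2. ∎

## 4. A framework for eccentricities

From now on distances refer to the original graph. Both remaining tests maintain a set $C$ of *candidates* and a set $U$ of *targets*, each initially equal to $V$. An *$\alpha$-phase* is a procedure with the following properties.

1. It deletes a vertex from $C$ only if that vertex is non-adjacent to some vertex.
2. It deletes at least half of $U$.
3. At its end, $d_{\min}(c,u)\le\alpha r$ for every remaining candidate $c$ and every deleted target $u$.

After $O(\log n)$ phases $U$ is empty, and $C$ is a valid output of an $\alpha$-test. Both kinds of phase use the following filter.

**Lemma 10.** Draw $\lceil\lambda/\delta\rceil$ independent uniform vertices from a nonempty set $Y$. W.h.p., every vertex adjacent to all of them is non-adjacent to at most $\delta|Y|$ vertices of $Y$.

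*Proof.* A vertex with more non-neighbors in $Y$ passes with probability at most $(1-\delta)^{\lambda/\delta}\le e^{-\lambda}$. ∎

A *pruned search of radius $a$* from a source set $J$ is Dijkstra's algorithm, stopped once labels exceed $a$. Some extracted vertices are declared *blocked*, and their outgoing edges are not scanned. Induction along a shortest path gives the following property.

> **(P)** If $d(J,v)\le a$ and $v$ is not extracted, then some vertex $w$ on a shortest path from $J$ to $v$ is blocked with label exactly $d(J,w)$.

## 5. Proof of Theorem 2

We give a $(2+\varepsilon)$-phase that takes time $\tilde O(\varepsilon^{-1}m\sqrt n)$. By Sections 2 and 4, this proves the theorem after rescaling $\varepsilon$. Put $k=\lceil\sqrt n\rceil$, $\gamma=\varepsilon r$ and $\tau=n/(2k)$.

**Step 1: filter.** Apply Lemma 10 to $U$ with $\delta=1/(2k)$. Run Dijkstra's algorithm from and to each drawn vertex, and delete every candidate that is non-adjacent to one of them. Each remaining candidate has at most $|U|/(2k)$ non-neighbors in $U$. The first phase has $U=V$, so from then on each candidate also has at most $\tau$ non-neighbors in $V$.

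**Step 2: pivots.** Draw $x_1,\dots,x_k$ independently and uniformly from $V$. Those that lie in $C$ are the *pivots*. Compute all distances from and to the pivots. Let $U_0$ be the set of targets adjacent to every pivot. By Step 1, $|U_0|\ge|U|/2$. The phase will delete $U_0$ from $U$.

**Step 3: blockers.** For each $w\in V$ and each integer $1\le j\le\lfloor1/\varepsilon\rfloor+1$, start with
$$Y_{w,j}=\emptyset,\qquad P_{w,j}=\{c\in C:d(c,w)\le j\gamma\}.$$
For $i=1,\dots,k$ in turn, if $x_i\in P_{w,j}$, add $x_i$ to $Y_{w,j}$ and remove from $P_{w,j}$ every $c$ with $c\to x_i$.

The set $P_{w,j}$ is never stored. We decide whether it contains $x_i$ from the pivot distances, in time $O(1+|Y_{w,j}|)$.

**Lemma 11.** W.h.p., at the end $|Y_{w,j}|\le5\lambda$ and $|P_{w,j}|\le10\lambda n/k$.

*Proof.* Drop the subscripts. If $|P|\ge2\tau$, then at least $|P|(|P|-\tau)/2\ge|P|^2/4$ ordered pairs $(c,x)\in P^2$ satisfy $c\to x$. Each vertex added to $Y$ is uniform in the current set $P$. So while $|P|\ge2\tau$, each addition removes at least a quarter of $P$ in expectation. The probability that $4\lambda$ additions occur and leave $|P|\ge2\tau$ is therefore at most $n(3/4)^{4\lambda}$.

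Once $|P|<2\tau$, each draw causes an addition with probability less than $1/k$. So w.h.p. at most $\lambda$ further additions occur, and $|Y|\le5\lambda$.

While $|P|>10\lambda n/k$, each draw causes an addition with probability more than $10\lambda/k$. By the Chernoff bound, the probability that this lasts for all $k$ draws and yields at most $5\lambda$ additions is $e^{-\Omega(\lambda)}$. ∎

**Step 4: signatures.** Delete the candidates that are non-adjacent to some pivot. Now every vertex of $C\cup U_0$ is adjacent to every pivot. Call such a vertex $v$ *safe* if some pivot $x$ has $d(v,x)\le r+\gamma$ and $d(x,v)\le r+\gamma$.

If $v$ is unsafe, exactly one of $v\to x$ and $x\to v$ holds for each pivot $x$. The list of these directions is the *signature* of $v$. Sort the unsafe vertices by signature, in time $\tilde O(nk)$.

Consider $c\in C$ and $u\in U_0$. If either is safe, then $d_{\min}(c,u)\le2r+\gamma$ by Observation 4. If both are unsafe and their signatures differ, a path through a pivot gives $d_{\min}(c,u)\le2r$. In the remaining case call $u$ a *twin* of $c$. It suffices to delete exactly those candidates that are non-adjacent to one of their twins.

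**Step 5: check the twins.** From each unsafe candidate $c$ run a pruned search of radius $r$. When $w$ is extracted with label $a$, put $j=\lfloor a/\gamma\rfloor+1$, so that $a<j\gamma\le a+\gamma$. Block $w$ if $c\to y$ for some $y\in Y_{w,j}$.

This search extracts every twin $u$ with $c\to u$. Otherwise, (P) gives a vertex $w$ on a shortest path from $c$ to $u$, and a pivot $y$ with $c\to y$ and $d(y,w)\le d(c,w)+\gamma$. Then
$$d(y,u)\le d(c,u)+\gamma\le r+\gamma .$$
Also $u\to y$, because $u$ and $c$ have the same signature. So $u$ is safe, a contradiction.

Repeat Steps 3 and 5 in the reversed graph, with the same pivots, to find all twins $u$ with $u\to c$. Delete $c$ if the number of distinct twins extracted by its two searches is less than its total number of twins.

**Running time.** If the search from $c$ scans the edges of $w$, then $c$ lies in the final set $P_{w,j}$ for some $j$. By Lemma 11, each edge is scanned $O(\varepsilon^{-1}\lambda n/k)$ times over all searches, and each blocking decision costs $O(\lambda)$. So Step 5 takes $\tilde O(\varepsilon^{-1}mn/k)$ time. The other steps take $\tilde O(km+\varepsilon^{-1}nk)$ time. ∎

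## 6. Proof of Theorem 3(a)

We give a $(3+\varepsilon)$-phase that takes time $\tilde O(m/\varepsilon)$. It maintains an ordered list of disjoint vertex sets $S_1,S_2,\dots$, called *cells*, such that
$$u\in S_i,\ v\in S_j,\ i<j\quad\Longrightarrow\quad d(u,v)\le2r.\tag{6}$$

**Lemma 12 (probe).** Suppose that some of the cells $S_i$ are each given a source $x_i\in S_i$. In total time $\tilde O(m/\varepsilon)$ we can do one of the following for every vertex $v$ of every such cell $S_i$:

* *mark* $v$, in which case $d_{\min}(u,v)\le(3+\varepsilon)r$ for all $u\in S_i$; or
* decide exactly whether $x_i\to v$ and whether $v\to x_i$.

*Proof.* Ignore the cells that have no source, and renumber the others. We show how to decide $x_i\to v$. The other direction follows by reversing the edges and the order of the cells. Put
$$K=\lceil\log_2n\rceil,\qquad\gamma=\frac{\varepsilon r}{K+1},\qquad r_t=r+(K+1-t)\gamma .$$

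We make passes $t=1,\dots,K+1$. In pass $t\le K$, group the sources by dyadic intervals of indices of length $2^{K-t}$. In pass $K+1$ the groups are single sources.

In pass $t$, go through the groups from last to first, and run a pruned search of radius $r_t$ from each. A vertex extracted with label $a$ is blocked if its edges were already scanned in this pass with a label at most $a+\gamma$. Successive scans of a vertex have labels that drop by more than $\gamma$. So each vertex is scanned $O(K/\varepsilon)$ times per pass, which gives the time bound. By (P):

> **(Q)** If a group $J$ has $d(J,v)\le r_t$ and does not extract $v$ in pass $t$, then some source $x_j$ after $J$ has $d(x_j,v)\le r_t+\gamma=r_{t-1}$.

Mark $v\in S_i$ if it is ever extracted by a group that lies entirely after index $i$. In that case $d(x_j,v)\le(1+\varepsilon)r$ for some $j>i$. By (6), $d(u,v)\le(3+\varepsilon)r$ for all $u\in S_i$.

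Now let $v\in S_i$ be unmarked, and let $I_t$ be the dyadic interval of length $2^{K-t}$ that contains $i$. We claim, for $t=0,\dots,K$, that every source $x_j$ after $I_t$ has $d(x_j,v)>r_t$.

For $t=0$ there are no such sources. For $t\ge1$, the sources after $I_t$ are those after $I_{t-1}$, possibly together with the sibling group $J$ of $I_t$. The former are covered by induction. If $J$ follows $I_t$, it does not extract $v$, because $v$ is unmarked. So $d(J,v)\le r_t$ would, by (Q), contradict the induction hypothesis. This proves the claim.

For $t=K$ the claim says that $d(x_j,v)>r_K$ for all $j>i$. By (Q), the search from $x_i$ in pass $K+1$ extracts $v$ if and only if $d(x_i,v)\le r_{K+1}=r$. ∎

**The phase.** Put $T=3\lambda+1$ and $\delta=1/(2T)$. Start with the single cell $V$, and perform $T$ rounds of the following two steps.

1. In each cell $S$ that meets $U$, draw $\lceil\lambda/\delta\rceil$ uniform vertices of $S\cap U$. Probe from them, using one source per cell at a time. Delete from $C$ every vertex found to be non-adjacent to a source. After all these probes, remove the marked vertices from their cells.

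2. Discard the cells that contain no candidate. In each other cell $S$ choose a uniform candidate $x$ as pivot, and probe from the pivots. Remove the marked vertices from $S$, and treat each unmarked $v\in S$ as follows.
   * If $v$ is non-adjacent to $x$, *expel* it: remove it from $S$ and delete it from $C$.
   * If $v\to x$ and $x\to v$, remove it from $S$.
   * Otherwise put it in $S^-$ if $v\to x$, and in $S^+$ if $x\to v$.

   Replace $S$ by $S^-$ followed by $S^+$, omitting empty sets. This preserves (6).

At the end, delete from $U$ all targets that were never expelled. The phase makes polylogarithmically many probes, so it takes $\tilde O(m/\varepsilon)$ time. Property 1 of a phase is immediate.

*Property 2.* Each pivot was unmarked in step 1 and remained a candidate. So it is adjacent to all vertices drawn in its cell. By Lemma 10, and since the cells are disjoint, a round expels at most $\delta|U|$ targets. In total at most $|U|/2$ targets are expelled.

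*Property 3.* We maintain the following invariant: every candidate $c$ and every non-expelled vertex $u$ either share a cell or satisfy $d_{\min}(c,u)\le(3+\varepsilon)r$. Such a pair can stop sharing a cell in only two ways.

* One of the two is marked, and Lemma 12 applies.
* We have $c\to x\to u$ or $u\to x\to c$ for the pivot $x$, and then $d_{\min}(c,u)\le 2r$.

It remains to show that w.h.p. no candidate lies in a cell at the end. Consider a cell with $s\ge1$ candidates at the start of step 2. Among any three candidates, at most one would as pivot send both of the others to $S^+$, and at most one would send both to $S^-$. So the expected number of candidate pairs that stay together is at most
$$\frac2s\binom s3\le\frac23\binom s2 .$$
After $3\lambda$ rounds, the expected number of candidate pairs that share a cell is at most $n^2(2/3)^{3\lambda}$. So w.h.p. each cell then has at most one candidate. In the last round, any candidate still in a cell at step 2 is its pivot and is removed from it. The invariant now gives Property 3.

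Theorem 3(a) follows from Sections 2 and 4, after rescaling $\varepsilon$. ∎
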